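\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}
\def\re{\operatorname{Re}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\title{The admissible angles for two radially distributed values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Bergweiler, Eremenko and Hinkkanen described the systems of rays near which
the zeros and one-points of an entire function of finite order can lie.
We show that if the one-points lie on the rays, then the angles satisfy a
further, sharp inequality, with one family of exceptions.
It follows that an entire function with infinitely many zeros, all positive,
and infinitely many one-points, all on the rays $\arg z=\pm\alpha$, exists
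if and only if $\alpha\leq\pi/3$ or $\alpha=2\pi/5$. For $\alpha=2\pi/5$
the function is unique up to a dilation. We also settle the corresponding
question on normal families.
\end{abstract}

\section{Introduction}\label{sec1}
The position of the zeros of an entire function restricts the position of its
$1$-points. We are concerned with the restrictions that arise when both sets
lie on finitely many rays. All rays and sectors below have their vertex at the
origin, and $M(r)$ is the maximum modulus of~$f$.
The first restriction is one on growth.

\begin{theorema}
{\rm (A. Edrei \cite{Edr})}
An entire function whose zeros and $1$-points lie on finitely many rays has
finite order.
\end{theorema}

Call a triple of distinct rays $(L_0,L_1,L_{-1})$ {\em admissible} if some
entire function has infinitely many zeros, all on $L_0$, and infinitely many
$1$-points, all on $L_1\cup L_{-1}$. Questions of Gundersen led to the following
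results.

\begin{theoremb}
{\rm (W. Bergweiler, A. Eremenko and A. Hinkkanen \cite[Theorems 2 and 3]{BEH};
A. Eremenko \cite[Theorem 1]{E1})}
For an admissible triple the angles $\angle(L_0,L_1)$ and $\angle(L_0,L_{-1})$
have a common value $\alpha<\pi/2$. The triples with $\alpha=2\pi/5$ and with
$0<\alpha\leq\pi/3$ are admissible.
\end{theoremb}

The example for $\alpha=2\pi/5$, which we denote by $F$, has positive zeros
and order $5/6$. It is a suitably normalized Stokes multiplier of the equation
$y''=(z^3+E)y$; see \cite[\S4]{BEH} and \cite{S}.
Whether any other angle in $(\pi/3,\pi/2)$ occurs was asked in
\cite{BEH,E1,E2}. Eremenko and Gabrielov \cite{EG} proved that the
construction by Stokes multipliers fails for these angles.
Our main result implies that no construction can succeed.

\begin{theorem}\label{thm1}
A triple $(L_0,L_1,L_{-1})$ is admissible if and only if
\[
\angle(L_0,L_1)=\angle(L_0,L_{-1})\in(0,\pi/3]\cup\{2\pi/5\}.
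\]
\end{theorem}

We turn to arbitrary finite unions of rays $A$ and $B$ with $A\cap B=\{0\}$.
We say that $f$ has the {\em ray system} $(A,B)$ if $A$ consists exactly of
the directions in which the zeros of $f$ accumulate at $\infty$, and $B$ of
those in which the $1$-points accumulate. In the terminology of \cite{BEH},
the zeros are close to $A$, the $1$-points are close to $B$, and $A\cup B$ is
minimal.

\begin{theoremc}
{\rm (W. Bergweiler, A. Eremenko and A. Hinkkanen \cite[Theorem 4]{BEH})}
Let $f$ be a transcendental entire function of order $\rho<\infty$ with ray
system $(A,B)$. Then $\rho=\pi/\omega$, where $\omega<2\pi$ is the largest angle
between neighboring rays of $A\cup B$. Some of these rays cut the plane
into an even number of sectors, called alternately even and odd, such that:

$(i)$ even sectors have opening $\omega$, and odd sectors have opening at
most~$\omega$;

$(ii)$ the two sides of an odd sector are both in $A$ or both in $B$;

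$(iii)$ an even sector contains no ray of $A\cup B$;

$(iv)$ an odd sector contains no ray of the set, $A$ or $B$, to which its
sides belong;

$(v)$ an odd sector containing no ray of $A\cup B$ has opening~$\omega$.
\end{theoremc}

Here sectors are open, and the even ones are those where $f$ is large; see
Lemma~\ref{le1}. We add one more condition to this list when most $1$-points
lie on $B$ itself.

\begin{theorem}\label{thm2}
Let $f$ be as in Theorem~{\rm C}. Suppose that the number of $1$-points of $f$
in $\{z\colon|z|\leq r\}\setminus B$, counted with multiplicity, is
$o(\log M(r))$ as $r\to\infty$.
Let $S$ be an odd sector of opening $\sigma$ which has its sides in $B$ and
contains a ray of~$A$. Let $a$ and $b$ be the angles from the two sides of $S$
to the respective nearest rays of $A$ in~$S$. Then
\begin{equation}\label{main}
\sigma+a+b\leq\omega,
\end{equation}
unless, after a rotation and for some integer $n\geq1$,
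\begin{equation}\label{pent}
A=\{z\colon z^n\geq0\},\qquad
B=\{z\colon e^{2\pi i/5}z^n\geq0\ \text{ or }\ e^{-2\pi i/5}z^n\geq0\}.
\end{equation}
In this exceptional case $\rho=5n/6$ and
\begin{equation}\label{sib}
f(qz)f(z/q)=1-f(z),\qquad q=e^{8\pi i/(5n)}.
\end{equation}
\end{theorem}

Passing to $1-f$ interchanges $A$ and $B$. So if all zeros and $1$-points lie
on the rays, the theorem applies to every odd sector that contains a ray.
The exceptional case occurs for every $n$, as $F(z^n)$ shows. The hypothesis
on the $1$-points cannot be omitted, since by \cite[Theorem 5]{BEH} three
symmetric rays with any $\alpha<\pi/2$ form the ray system of some function
of finite order.

Inequality (\ref{main}) is best possible. For three rays it reads
$\alpha\leq\pi/3$. Moreover, let $\alpha=2\pi/(m+2)$ with $2<m<4$ and $m\neq3$.
The Stokes multiplier of $y''=(z^m+E)y$ yields a function of order $1/2+1/m$
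with all $1$-points on the rays $\arg z=\pm\alpha$; see \cite[\S\S3--4]{E1}.
By \cite[Theorem 2]{EG} its zeros accumulate in the directions
$\pm\pi(4-m)/(m+2)=\pm(3\alpha-\pi)$. Here $\sigma=2\alpha$, $a=b=\pi-2\alpha$
and $\omega=2\pi-2\alpha$. Thus equality in (\ref{main}) is attained for every
ratio $\sigma/\omega\in[1/2,1)$ other than $2/3$, which is the ratio in the
exceptional case.

The functional equation (\ref{sib}) leads to a uniqueness theorem.

\begin{theorem}\label{thm3}
Suppose that, in the exceptional case of Theorem~$\ref{thm2}$, the number $n$
is odd and all $1$-points lie on~$B$. Then $f(z)=F(cz^n)$ with a
constant~$c$. In particular, the only entire functions with infinitely many
zeros, all positive, and infinitely many $1$-points, all on the rays
$\arg z=\pm2\pi/5$, are the functions $F(cz)$ with $c>0$.
\end{theorem}

Bergweiler and Eremenko \cite[Theorem 1.1]{BE} considered the family
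$\mathcal F$ of functions holomorphic in the unit disk $\D$ with zeros on $L_0$
and $1$-points on $L_1\cup L_{-1}$. They proved that $\mathcal F$ is normal in
$\D\setminus\{0\}$ unless $L_1$ and $L_{-1}$ are opposite or make the same angle
$\alpha<\pi/2$ with $L_0$. They noted that normality fails for opposite rays
and for $\alpha\in(0,\pi/3]\cup\{2\pi/5\}$, and left the other angles open.
Our method covers these as well.

\begin{theorem}\label{thm4}
If $\angle(L_0,L_1)=\angle(L_0,L_{-1})\in(\pi/3,\pi/2)\setminus\{2\pi/5\}$,
then $\mathcal F$ is normal in $\D\setminus\{0\}$.
\end{theorem}

The proofs rest on the subharmonic limits of \cite{BEH}. Reflection of $f$ in a
line carrying its $1$-points was used there in the proof of Theorem~1, and a
comparison of circular means at the origin in the proof of~$(i)$. The new step
is to reflect $f$ in both sides of $S$ and to combine the three functions into
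an expression which must vanish identically when (\ref{main}) fails. The form of
this expression was suggested by the fusion relations for spectral
determinants, for which see \cite{DDT}.

Section~\ref{sec2} contains the proof of Theorem~\ref{thm2}, followed by the
deduction of Theorem~\ref{thm1}. Theorems \ref{thm3} and \ref{thm4} are proved
in sections \ref{sec3} and~\ref{sec4}, which do not depend on each other.

\section{Proof of Theorems~\ref{thm2} and \ref{thm1}}\label{sec2}
\noindent
\emph{Proof of Theorem}~\ref{thm2}.
Write $S(\varphi,\psi)=\{re^{i\theta}\colon r>0,\ \varphi<\theta<\psi\}$.
After a rotation we have $S=S(-\alpha,\alpha)$, where $\alpha=\sigma/2$, and the
extreme rays of $A$ in $S$ have arguments $\alpha-a$ and $-\alpha+b$. Note that
\begin{equation}\label{basic}
a>0,\quad b>0,\quad a+b\leq\sigma\leq\omega,\quad \sigma+\omega\leq2\pi.
\end{equation}

We use the following standard facts \cite[Theorem 4.1.9]{Hor}. Let $(w_k)$ be a
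sequence of subharmonic functions, locally uniformly bounded above in a domain.
Then a subsequence either tends to $w\equiv-\infty$ locally uniformly, or
converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic
function~$w$. In both cases we call $w$ a {\em limit function}, and we pass to
such subsequences without changing notation. We have
$\limsup w_k(\zeta_k)\leq w(\zeta)$ whenever $\zeta_k\to\zeta$. If
$w\not\equiv-\infty$, then $\Delta w_k\to\Delta w$ as distributions.

The next lemma collects what is established in the proof of Theorem~C in
\cite[\S2]{BEH}. (The translation of the variable made at the start of that
proof does not change the limit functions.)

\begin{lemma}\label{le1}
Let $f$ be as in Theorem~{\rm C} and let $r_k\to\infty$ be arbitrary. Then the
functions $\log|f(r_kz)|/\log M(r_k)$ are locally uniformly bounded above
in~$\C$. Every limit function $u$ is harmonic in $\C\setminus A$. In each even
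sector $S(\varphi,\varphi+\omega)$ it has the form
$cr^\rho\sin\rho(\theta-\varphi)$ with some $c>0$, and $u\leq0$ outside the even
sectors. In an odd sector with sides in $B$ we have $u<0$, and $f(z)\to0$ as
$z\to\infty$ in each closed subsector.
\end{lemma}

For a holomorphic function $g$ we denote its reflections in the sides of $S$ by
\[
g^*(z)=\overline{g(e^{i\sigma}\overline z)},\qquad
g^\dagger(z)=\overline{g(e^{-i\sigma}\overline z)}.
\]
We use the same notation for real-valued functions. Put
\begin{align}
N[g]&=(1-g^*)(1-g^\dagger)-g^*g^\dagger(1-g)\label{N1}\\
&=1-g^*-g^\dagger+g\,g^*g^\dagger.\label{N2}
\end{align}
A $1$-point of $g$ on the ray $\arg z=\alpha$ is a $1$-point of $g^*$ of the
same multiplicity. The same holds for the ray $\arg z=-\alpha$ and $g^\dagger$.
So by (\ref{N1}), $N[g]$ vanishes at each $1$-point of $g$ on these two rays,
with at least the multiplicity of that point.

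We state the main lemma in the disk, since it will be used again in
section~\ref{sec4}. In the lemma and its proof all sectors are intersected
with~$\D$.

\begin{lemma}\label{le2}
Suppose that $(\ref{basic})$ holds and that $\sigma<\omega<\sigma+a+b$.
Let $f_k$ be holomorphic in $\D$ and let $M_k\to\infty$. Suppose that the
functions $M_k^{-1}\log|f_k|$ are locally uniformly bounded above and converge
in $L^1_{\rm loc}$ to a subharmonic function~$u$. Assume further:

$(a)$ $u<0$ in $S$, while $u>0$ in $S(\alpha,\alpha+\omega)$ and in
$S(-\alpha-\omega,-\alpha)$;

$(b)$ $u$ is harmonic in $S(\alpha-a,\alpha+\omega)$ and in
$S(-\alpha-\omega,-\alpha+b)$;

$(c)$ $u(z)\leq K|z|^{\pi/\omega}$ near $0$, for some $K>0$;

$(d)$ for some $\varepsilon>0$, the number of $1$-points of $f_k$ with
$0<|\arg z-\alpha|<\varepsilon$ or $0<|\arg z+\alpha|<\varepsilon$ is $o(M_k)$.

\noindent
Then every limit function $w$ of $w_k=M_k^{-1}\log|N[f_k]|$ satisfies $w(0)<0$.
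\end{lemma}

\noindent
{\em Proof of Lemma}~\ref{le2}.
By (\ref{N2}) the $w_k$ are locally uniformly bounded above. We may assume that
$w\not\equiv-\infty$. From (\ref{N2}) and $(c)$ we get
\begin{equation}\label{wup}
w(z)\leq3K|z|^{\pi/\omega}\quad\text{near }0.
\end{equation}
The functions $v_k=M_k^{-1}\log|1-f_k|$ tend to $\max\{u,0\}$ at almost every
point where $u\neq0$. Hence we may assume that $v_k\to v$, where $v$ is
subharmonic, and $v=\max\{u,0\}$ in every open set in which $u\neq0$ almost
everywhere. This applies to $S$ and to the sectors in~$(b)$.

Let
\[
a'=\min\{a,\omega-\sigma\},\quad b'=\min\{b,\omega-\sigma\},\quad
D=S(-\alpha-b',\alpha+a').
\]
The opening $\delta=\sigma+a'+b'$ of $D$ satisfies $\delta\leq2\sigma<2\pi$ and
\begin{equation}\label{wide}
\delta>\omega.
\end{equation}
Indeed, if $a'=a$ and $b'=b$, this is our hypothesis. Otherwise one of $a',b'$
equals $\omega-\sigma$ and the other is positive.

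The reflection $\theta\mapsto\sigma-\theta$ maps $D$ onto
$S(\alpha-a',3\alpha+b')$, which is contained in $S(\alpha-a,\alpha+\omega)$.
Thus $u^*$ is harmonic in $D$, positive for $\theta<\alpha$ and negative for
$\theta>\alpha$. Since $u=0$ for $\theta=\alpha$, the reflection principle gives
$u^*=-u$ in $S(\alpha-a',\alpha+a')$. The corresponding statements hold for
$u^\dagger$. So in the three parts of $D$ we have the following values:
\[
\begin{array}{l|ccc}
 & v & v^* & v^\dagger\\ \hline
S(\alpha,\alpha+a') & -u^* & 0 & u^\dagger\\
S & 0 & u^* & u^\dagger\\
S(-\alpha-b',-\alpha) & -u^\dagger & u^* & 0
\end{array}
\]
The functions $v,v^*,v^\dagger$ are continuous in $D$. Therefore
\[
U:=v^*+v^\dagger=u^*+u^\dagger+v\quad\text{in }D.
\]
These two expressions for $U$ are the limits that correspond to the two terms
in (\ref{N1}). Hence $W:=w-U\leq0$ in~$D$.

We claim that $W$ is subharmonic in $D$. There we have $\Delta U=\Delta v$, and
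this measure is supported on the sides of~$S$. Let $\chi\geq0$ be a test
function supported in the part of $D$ where $|\arg z-\alpha|<\varepsilon$ or
$|\arg z+\alpha|<\varepsilon$. By $(d)$ and the remark after (\ref{N2}),
\begin{equation}\label{riesz}
\int\chi\,\Delta w_k\geq\int\chi\,\Delta v_k-o(1).
\end{equation}
So $\Delta w\geq\Delta U$ near the sides of $S$, and hence throughout~$D$.
As $U$ is continuous, the claim follows.

In $S$ we have $u<0$, $u^*>0$ and $u^\dagger>0$. So (\ref{N2}) gives
\[
w\leq\max\{0,\,u^*,\,u^\dagger,\,u+u^*+u^\dagger\}<u^*+u^\dagger=U
\]
almost everywhere in $S$. By the maximum principle, $W<0$ in all of~$D$.

Take a closed arc $\gamma$ of the circle $|z|=1/2$ in $D$. Then $W\leq-\eta$ on
$\gamma$ for some $\eta>0$. Thus $W\leq-\eta h$ in $D\cap\{|z|<1/2\}$, where $h$
is the harmonic measure of $\gamma$ in this domain. Map the domain onto a
half-disk by a branch of $z^{\pi/\delta}$. The transplanted function $h$ is
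positive and vanishes on the diameter, so it extends by reflection and has a
positive normal derivative at the center. It follows that
\[
\int_{-\alpha-b'}^{\alpha+a'}W(re^{i\theta})\,d\theta\leq-c\,r^{\pi/\delta}
\]
for some $c>0$ and all small~$r$. By $(c)$ we have
$U=v^*+v^\dagger\leq2Kr^{\pi/\omega}$ in $D$ near~$0$. Using (\ref{wup})
outside $D$, we obtain
\[
2\pi w(0)\leq\int_0^{2\pi}w(re^{i\theta})\,d\theta
\leq6\pi Kr^{\pi/\omega}-c\,r^{\pi/\delta}.
\]
By (\ref{wide}) the right side is negative for small~$r$.
Lemma~\ref{le2} follows.
\vspace{.1in}

We resume the proof of Theorem~\ref{thm2}, assuming from now on that
(\ref{main}) fails. Given $r_k\to\infty$, put $f_k(z)=f(r_kz)$ and
$M_k=\log M(r_k)$, and let $u$ be a limit function as in Lemma~\ref{le1}.
That lemma gives $(a)$, $(b)$ and $(c)$, and our hypothesis on the $1$-points
gives~$(d)$.

First we show that $\sigma<\omega$. Suppose that $\sigma=\omega$, so that
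$\rho\alpha=\pi/2$. Since $S$ contains a ray of $A$, there are zeros
$z_k\to\infty$ of $f$ with $z_k/|z_k|\to\zeta\in S$. We choose $r_k=|z_k|$.
By Lemma~\ref{le1} and harmonic continuation, there are $c_1,c_2>0$ such that
$u=-c_1r^\rho\cos\rho\theta$ in $S(\alpha-a,3\alpha)$ and
$u=-c_2r^\rho\cos\rho\theta$ in $S(-3\alpha,-\alpha+b)$. The function
\[
u+\min\{c_1,c_2\}\,r^\rho\cos\rho\theta
\]
is subharmonic in $S$ and bounded above by a multiple of $r^\rho$. It is
non-positive in $S(\alpha-a,\alpha)$ and $S(-\alpha,-\alpha+b)$, and vanishes in
one of these sectors. The Phragm\'en--Lindel\"of theorem, applied in a sector
slightly smaller than $S$, shows that it is non-positive in~$S$. By the maximum
principle it vanishes in~$S$. Thus $c_1=c_2$, and $u+u^*=0$ in
$S(-\alpha,3\alpha)$.

Let $H=ff^*-1$, and let $w$ be a limit function of $M_k^{-1}\log|H(r_kz)|$.
Then $w\leq0$ in $S(-\alpha,3\alpha)$. Since $H(z_k)=-1$, we have
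$w(\zeta)\geq0$. Hence $w=0$ in $S(-\alpha,3\alpha)$. On the other hand,
$H=(f-1)f^*+(f^*-1)$ vanishes at the $1$-points of $f$ on the ray
$\arg z=\alpha$, with at least their multiplicity. As in (\ref{riesz}) we find
that $\Delta w\geq\Delta\max\{u,0\}$ near the point $e^{i\alpha}/2$. But
$\max\{u,0\}$ is not harmonic near this point. This contradiction shows that
$\sigma<\omega$. Together with (\ref{basic}) and the failure of (\ref{main}),
it yields
\begin{equation}\label{range}
\sigma<\omega<2\sigma.
\end{equation}

Next we show that
\begin{equation}\label{zero}
N[f]\equiv0.
\end{equation}
Otherwise, by Jensen's formula, the mean of $\log|N[f]|$ over the disk $|z|<R$
is bounded below as $R\to\infty$. We have $N[f_k](z)=N[f](r_kz)$. So any limit
function $w$ of $M_k^{-1}\log|N[f_k]|$ has a non-negative mean over every disk
centered at~$0$. Thus $w(0)\geq0$, contrary to Lemma~\ref{le2}.

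To exploit (\ref{zero}), let $g(z)=\overline{f(\overline z)}$ and put
\[
x_j(z)=\begin{cases}f(e^{ij\sigma}z),& j\text{ even},\\
g(e^{ij\sigma}z),& j\text{ odd}.\end{cases}
\]
Then $x_{-1}=f^*$ and $x_1=f^\dagger$. So (\ref{zero}) is the case $j=0$ of
\begin{equation}\label{rec}
(1-x_{j-1})(1-x_{j+1})=x_{j-1}x_{j+1}(1-x_j).
\end{equation}
Rotating the variable gives (\ref{rec}) for all even~$j$. If we replace $z$ by
$\overline z$ in (\ref{zero}) and conjugate, we get the same identity with $f$
and $g$ interchanged. This gives (\ref{rec}) for odd~$j$.

For the non-constant meromorphic functions $y_j=x_j/(1-x_j)$, equation
(\ref{rec}) becomes
\[
y_{j-1}y_{j+1}=1+y_j.
\]
This is the recurrence of Lyness \cite{Ly}. It has period $5$, since it gives
successively
\[
y_2=\frac{1+y_1}{y_0},\quad y_3=\frac{1+y_0+y_1}{y_0y_1},\quad
y_4=\frac{1+y_0}{y_1},\quad y_5=y_0,\quad y_6=y_1.
\]
Hence $x_{\pm5}=x_0$, that is,
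\begin{equation}\label{sym}
f(z)=\overline{f(e^{5i\sigma}\overline z)}
=\overline{f(e^{-5i\sigma}\overline z)}.
\end{equation}
Furthermore, $x_j=y_j/(1+y_j)=y_j/(y_{j-1}y_{j+1})$, and so
\[
x_2x_{-2}=\frac{y_2y_{-2}}{y_1y_3y_{-3}y_{-1}}=\frac1{y_1y_{-1}}
=\frac{1}{1+y_0}=1-x_0.
\]
In other words,
\begin{equation}\label{sib2}
f(e^{2i\sigma}z)f(e^{-2i\sigma}z)=1-f(z).
\end{equation}

It remains to determine the rays. Let $\cA,\cB\subset\R$ be the $2\pi$-periodic
sets of arguments of the rays in $A$ and $B$. We identify sectors with intervals
of arguments. By (\ref{sib2}),
\begin{equation}\label{AB}
\cB=(\cA+2\sigma)\cup(\cA-2\sigma).
\end{equation}
Put $p=5\sigma/2$. By (\ref{sym}), the sets $\cA$ and $\cB$ are invariant under
reflection in the point $p$ and in the point~$-p$. So is the family of even
sectors, as these are the components of $\{u>0\}$.

Let $\varphi=\sigma/2+\omega$. Then $(\sigma/2,\varphi)$ is an even sector, and
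$\varphi\in\cA\cup\cB$. Put
\[
t=\varphi-2\sigma=\omega-3\sigma/2.
\]
By (\ref{range}) we have $|t|<\sigma/2$, so $t\notin\cB$ by~$(iv)$.
Now (\ref{AB}) shows that $\varphi\notin\cA$. Hence $\varphi\in\cB$, and by
(\ref{AB}) again, $t\in\cA$ or $\varphi+2\sigma\in\cA$. The reflection of
$\varphi+2\sigma$ in $p$ is $5\sigma/2-\omega$. By (\ref{range}) this point lies
in $(\sigma/2,\varphi)$, so it is not in $\cA$ by~$(iii)$. We conclude that
$t\in\cA$. The same argument on the other side of $S$ gives $-\varphi\in\cB$ and
$-t\in\cA$. Therefore
\[
\psi:=2\sigma-t=7\sigma/2-\omega\in\cB,\qquad 3\sigma/2<\psi<p.
\]
By $(iii)$ we have $\psi\geq\varphi$.

Suppose that $\psi>\varphi$. The odd sector beginning at $\varphi$ has its sides
in $B$, so by $(iv)$ it ends at some $\varphi'\in(\varphi,\psi]$. The next even
sector $(\varphi',\varphi'+\omega)$ contains $p$, because $\varphi'<p$ and
$\varphi'+\omega>\sigma/2+2\omega>p$. It is thus its own reflection in $p$, and
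$\varphi'=p-\omega/2$. But then $\psi-\varphi'=\sigma-\omega/2>0$. So $\psi$ lies
in this even sector, which contradicts~$(iii)$. Hence $\psi=\varphi$, that is,
\[
\omega=3\sigma/2,\qquad \varphi=2\sigma,\qquad p=\sigma+\omega.
\]

The even sector $(\sigma/2,2\sigma)$ and its reflection $(3\sigma,9\sigma/2)$
are separated by the interval $(p-\sigma/2,p+\sigma/2)$. This interval is too
short to contain an even sector. So it is an odd sector, and its sides are
in~$B$. The same is true of $(-p-\sigma/2,-p+\sigma/2)$. Repeated reflection in
$\pm p$ now shows that the odd sectors are exactly the intervals
$(kp-\sigma/2,kp+\sigma/2)$ with $k\in\Z$, and that all have their sides in~$B$.
By $(iii)$ and $(iv)$,
\[
\cB=\{kp\pm\sigma/2\colon k\in\Z\}.
\]
Every point of $\cA$ has the form $kp+s$ with $|s|<\sigma/2$. By (\ref{AB}) the
point $kp+s+2\sigma=(k+1)p-\sigma/2+s$ is in $\cB$, and this forces $s=0$.
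By $(v)$ each odd sector contains a ray, so $\cA=p\Z$. As $\cA$ is
$2\pi$-periodic, $p=2\pi/n$ for some integer $n\geq1$. Thus $\sigma=4\pi/(5n)$
and $\omega=6\pi/(5n)$. This gives (\ref{pent}) and $\rho=5n/6$, and
(\ref{sib2}) becomes~(\ref{sib}). Conversely, for the system (\ref{pent}) we have
$\sigma+a+b=4\omega/3$, so (\ref{main}) does fail there.
Theorem~\ref{thm2} is proved.
\vspace{.1in}

\noindent
\emph{Proof of Theorem}~\ref{thm1}.
By Theorem~B we need only consider a function $f$ with infinitely many zeros,
all on the positive ray $L_0$, and infinitely many $1$-points, all on the rays
$L_{\pm1}$ of arguments $\pm\alpha$, where $\alpha<\pi/2$. Its order is finite by
Theorem~A, so Theorem~C applies. By $(ii)$, both $L_1$ and $L_{-1}$ belong to the
ray system, and they are the sides of the only odd sector. By $(iii)$ this sector
contains~$L_0$. Thus $\sigma=2\alpha$, $a=b=\alpha$ and $\omega=2\pi-2\alpha$.
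Inequality (\ref{main}) says that $\alpha\leq\pi/3$. In the exceptional case
$n=1$ and $\alpha=2\pi/5$.

\section{Proof of Theorem~\ref{thm3}}\label{sec3}
We keep the normalization of section~\ref{sec2}. By (\ref{sym}), $f$ is
invariant under the rotation by $10\sigma=8\pi/n$. For odd $n$ this rotation
generates all rotations by multiples of $2\pi/n$. So $f(z)=\Phi(z^n)$, where
$\Phi$ is entire of order $5/6$. By (\ref{sym}), $\Phi$ is real on the real
axis. By Lemma~\ref{le1}, $\Phi(x)\to0$ as $x\to+\infty$. Equation (\ref{sib})
becomes
\begin{equation}\label{sib3}
\Phi(\lambda z)\Phi(z/\lambda)=1-\Phi(z),\qquad\lambda=e^{2\pi i/5}.
\end{equation}
If $\Phi(z_0)=0$, then (\ref{sib3}) shows that $z_0\neq0$ and that both
$\lambda z_0$ and $z_0/\lambda$ are $1$-points of~$\Phi$. These lie on the rays
$\arg z=\pm2\pi/5$, so $z_0>0$.

All this applies in particular to $f=\Phi=F$. It therefore suffices to show that
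the properties just listed determine $\Phi$ up to a dilation.

Put $Y(z)=-\Phi(-z)$. Then $Y(z)=Y(0)\prod_k(1+z/t_k)$ with $t_k>0$ and real
$Y(0)\neq0$. By (\ref{sib3}),
\begin{equation}\label{Y}
|Y(\lambda^{\pm1}x)|^2=1+Y(x),\qquad x\in\R.
\end{equation}
Thus $Y\geq-1$ on $\R$, which excludes $Y(0)<0$. Hence $Y$ is positive and
unbounded on $[0,\infty)$.

The function $\log|Y|$ is harmonic in a neighborhood of the closure of
$\Sigma=S(-3\pi/5,3\pi/5)$. Letting $x\to-\infty$ in (\ref{Y}), we see that it
tends to $0$ along $\partial\Sigma$. So it is bounded on $\partial\Sigma$.
It is bounded below in $\Sigma$, because $|Y(re^{i\theta})|$ is a decreasing
function of $|\theta|\in[0,\pi]$. Subtract from $\log|Y|$ the bounded harmonic
function in $\Sigma$ with the same boundary values. The difference is bounded
below and vanishes on $\partial\Sigma$. It is therefore non-negative, and hence
a multiple of $\re z^{5/6}$. The multiple is positive since $Y$ is unbounded on
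$[0,\infty)$. After a dilation we thus have
\begin{equation}\label{asy}
\log|Y(z)|=\re z^{5/6}+O(1),\qquad z\in\Sigma.
\end{equation}

Let $Y_1$ and $Y_2$ be two such functions, both normalized by (\ref{asy}).
Then $d=\log|Y_1/Y_2|$ is bounded and harmonic in~$\Sigma$. Let $\mu$ be the
supremum of $|d|$ in $S(-2\pi/5,2\pi/5)$. The function $s\mapsto\log(1+e^s)$ has
derivative between $0$ and $1$. So (\ref{Y}) gives, for $x\geq0$,
\[
|d(\lambda^{\pm1}x)|=\frac12\left|\log\frac{1+Y_1(x)}{1+Y_2(x)}\right|
\leq\frac12|d(x)|\leq\frac\mu2.
\]
The maximum principle for bounded harmonic functions yields $\mu\leq\mu/2$.
Hence $\mu=0$, and $Y_1=Y_2$ because both are positive on $[0,\infty)$.
This proves the first assertion of Theorem~\ref{thm3}, with $c>0$ in our
normalization. The second is the case $n=1$, in view of the proof of
Theorem~\ref{thm1}.
\vspace{.1in}

\noindent
{\em Remarks.} Equation (\ref{sib3}) goes back to Sibuya \cite{S}. Written in
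terms of $Y$, it is one of the simplest $Y$-systems. Uniqueness for such systems
under prescribed asymptotics is known by contraction arguments; see Hilfiker
and Runkel \cite{HR}. The last step above is an elementary argument of that
kind. What is new in Theorem~\ref{thm3} is that the equation and the
asymptotics both follow from the position of the zeros and $1$-points.

We have not determined all exceptional functions for even~$n$. Nor do we claim
that, for more than three rays, $(i)$--$(v)$ and (\ref{main}) are sufficient for
the existence of a function with its zeros on $A$ and its $1$-points on~$B$.

\section{Proof of Theorem~\ref{thm4}}\label{sec4}
Let $L_0$ be the positive ray and let $L_{\pm1}$ have arguments $\pm\alpha$. Put
$\sigma=2\alpha$, $a=b=\alpha$, $\omega=2\pi-2\alpha$ and $\rho=\pi/\omega$.
As $\pi/3<\alpha<\pi/2$, we have (\ref{basic}) and $\sigma<\omega<\sigma+a+b$.
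Sectors are again intersected with~$\D$.

Suppose that $\mathcal F$ is not normal in $\D\setminus\{0\}$. For three
distinct rays with $L_1$ and $L_{-1}$ not opposite, it is shown in \cite[\S3]{BE}
that non-normality has the following consequence. (The variable used there is
our~$-z$.) There are $f_k\in\mathcal F$ such that
$M_k=\log|f_k(-1/2)|\to\infty$, and the functions $M_k^{-1}\log|f_k|$ are locally
uniformly bounded above in $\D$ and converge to a subharmonic function~$u$. This
function is harmonic in $\D\setminus L_0$, positive in $S(\alpha,2\pi-\alpha)$,
and non-positive elsewhere.

Since $u$ is harmonic across $L_1$, it does not vanish identically in
$S=S(-\alpha,\alpha)$. So $u<0$ in~$S$. In the variable $(-z)^\rho$, the function
$u$ is positive and harmonic in a half-disk and vanishes on the diameter. As in
\cite[\S2]{BE}, reflection and harmonic continuation give
\begin{equation}\label{exp}
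u(re^{i\theta})=c\,r^\rho\sin\rho(|\theta|-\alpha)+O(r^{2\rho}),\qquad r\to0,
\end{equation}
with $c>0$, uniformly for $0<|\theta|\leq\pi$. Thus all hypotheses of
Lemma~\ref{le2} hold, and a limit function $w$ of $M_k^{-1}\log|N[f_k]|$
satisfies $w(0)<0$.

We obtain a contradiction by finding a sector in which the two terms of
(\ref{N1}) have different size. Let $J$ be the open interval with endpoints
$2\alpha$ and $2\pi-3\alpha$. It is not empty, because $\alpha\neq2\pi/5$.
For $\theta\in J$ we have $\alpha<\theta<\pi$ and
$|2\alpha-\theta|<|2\pi-5\alpha|<\alpha$. Thus $u>0$ and $u^*<0$ at
$re^{i\theta}$. For these $\theta$ the limits that correspond to the two terms of
(\ref{N1}) are therefore
\[
P=\max\{u^\dagger,0\}\quad\text{and}\quad Q=u+u^*+u^\dagger.
\]
Note that $u^\dagger(re^{i\theta})=u(re^{i(2\pi-2\alpha-\theta)})$, where the
argument $2\pi-2\alpha-\theta$ lies between $\alpha$ and $2\pi-4\alpha$, and
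$0<2\pi-4\alpha<\pi$.

If $\alpha>2\pi/5$, then $u^\dagger<0$. Also $\theta<2\alpha$, so $u^*=-u$ by the
reflection principle. Hence $Q=u^\dagger<0=P$.

If $\alpha<2\pi/5$, then $u^\dagger>0$ and $2\alpha<\theta<3\alpha$. By
(\ref{exp}),
\[
Q-P=u+u^*=2c\,r^\rho\cos(\rho\alpha)\sin\rho(\theta-2\alpha)+O(r^{2\rho}).
\]
Since $\rho\alpha<\pi/2$, this is positive when $\theta$ is in a compact
subinterval of $J$ and $r$ is small.

In both cases $P\neq Q$ throughout a small sector with vertex~$0$. Almost
everywhere in this sector we thus have $w=\max\{P,Q\}\geq0$. Upper
semi-continuity gives $w(0)\geq0$. This contradiction proves Theorem~\ref{thm4}.

\end{document}
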